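\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
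\newcommand{\rs}{\mathrm{rs}}
\newcommand{\f}{\textbf}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}

\title[Integral permutation actions on Hessenberg varieties]{Permutation actions on Hessenberg varieties with integral and modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a decomposition theorem with integer coefficients for the universal Hessenberg family of type A. Combined with the positivity of the Shareshian--Wachs coefficients, it shows that Tymoczko's action on equivariant cohomology has a permutation basis over every field and every semilocal ring. Over $\Z$, the cohomology has such a basis stably, and also on the sum of any two complementary degrees. We further identify the integral cohomology ring of every regular Hessenberg variety with a ring of invariants, and we lift the decomposition to Chow motives over an arbitrary field.
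\end{abstract}

\maketitle

\section*{Introduction}
A symmetry of a moment graph acts on equivariant cohomology by an explicit formula. Tymoczko \cite{Ty1,Ty2} used this consequence of GKM-theory \cite{GKM} to let the symmetric group $\Sn$ act on the cohomology of Schubert varieties and of regular semisimple Hessenberg varieties. The equivariant modules are twisted, since the group also permutes the equivariant parameters. For Schubert varieties there is an invariant basis. Lanini and P\"utz \cite{LP} extended this to quiver Grassmannians of homogeneous nilpotent representations of the equioriented cycle, where they obtain the basis by averaging over the group.

Hessenberg varieties, which are among the motivating examples of \cite{LP}, carry much richer representations. Shareshian and Wachs \cite{SW} conjectured that the character is a chromatic quasisymmetric function and that it is a sum of permutation characters. The first assertion was proved in \cite{BC,GP2}. The second was proved by Hikita \cite{Hi} without the grading (see also \cite{GMRWW}), and in each degree in the recent preprint \cite{OA}.

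These results concern characters, and so they describe the action in characteristic zero only. The moment graph and the action on it are defined over $\Z$, which suggests the following question.
\begin{center}
\emph{Does the permutation basis exist without dividing by the order of the group?}
\end{center}
The character cannot decide this. Already in type ${\tt C}_3$ there is a Hessenberg variety whose rational cohomology is a permutation representation, while its integral cohomology is not even stably one (Example~\ref{ex:C3}).

Let $X_h$ be the regular semisimple Hessenberg variety of a Hessenberg function $h$ on $[n]$, and let $d$ be its dimension. Let $c_{\lambda,j}$ be the coefficient of $q^je_\lambda$ in the chromatic quasisymmetric function of $h$. Put
\[
M^\lambda:=\Z[\Sn/\mathfrak{S}_\lambda],\qquad N_j:=\bigoplus_{\lambda\vdash n}(M^\lambda)^{\oplus c_{\lambda,j}}.
\]

\begin{main}\label{thm:A}
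Let $h$ be any Hessenberg function.
\begin{enumerate}
\item Let $\Bbbk$ be a commutative semilocal ring, for instance any field, $\Z/m\Z$ with $m\geq 2$, or $\Z_{(p)}$. Then $H_T^\bullet(X_h;\Bbbk)$ has a homogeneous basis over $H_T^\bullet(\mathrm{pt};\Bbbk)$ which is permuted by $\Sn$. In degree $2j$ this basis consists of $c_{\lambda,j}$ orbits $\Sn/\mathfrak{S}_\lambda$ for each $\lambda$. In particular $H^{2j}(X_h;\Bbbk)\cong N_j\otimes\Bbbk$.
\item For each $j$ there is a direct sum $Q$ of lattices $M^\lambda$ such that
\[H^{2j}(X_h;\Z)\oplus Q\cong N_j\oplus Q.\]
\item For each $j$ we have $H^{2j}(X_h;\Z)\oplus H^{2d-2j}(X_h;\Z)\cong N_j\oplus N_j$. Hence the cohomology outside the middle degree has a $\Z$-basis permuted by $\Sn$. If $d$ is odd, all of $H^\bullet(X_h;\Z)$ has one.
\end{enumerate}
\end{main}

We deduce this from a statement about the whole family $\pi_h\colon Y_h\to\g=\mathfrak{gl}_n$ of Hessenberg varieties. Call a direct summand of a finite sum of the $M^\lambda$ a Young lattice. In Section~\ref{sec:decomp} we attach a complex $\cK(P)$ on $\g$ to each Young lattice $P$. For $P=M^\lambda$ it is the partial Grothendieck--Springer sheaf.

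\begin{main}\label{thm:B}
Each $H^{2j}(X_h;\Z)$ is a Young lattice. In the equivariant derived category of $\g$ with integer coefficients,
\[
R\pi_{h*}\Z\cong\bigoplus_j\cK\big(H^{2j}(X_h;\Z)\big)[-2j].
\]
\end{main}

Taking stalks at regular elements gives a local invariant cycle theorem over $\Z$.

\begin{main}\label{thm:C}
Let $x\in\g$ be regular, with eigenvalues of multiplicities $\mu_1,\mu_2,\dots$. Then specialisation is an isomorphism of graded rings
\[
H^\bullet(\Hess(x,h);\Z)\cong H^\bullet(X_h;\Z)^{\mathfrak{S}_\mu}.
\]
\end{main}

In characteristic zero, Theorem~\ref{thm:C} is due to \cite{AHHM,BC,BaCr}, and the counterpart of Theorem~\ref{thm:B} is the support theorem of \cite{BaCr}. Over $\Z$, Abe and Zeng \cite{AZ} proved Theorem~\ref{thm:C} for the Peterson variety. Theorem~\ref{thm:motive} is a motivic form of these results over any field.

The decomposition theorem is not available with integer coefficients. We replace it by the modular law of Guay-Paquet \cite{GP1} and the uniqueness theorem of Abreu and Nigro \cite{AN}. The geometry behind this law is due to Kiem and Lee \cite{KL}; see also \cite{HMS,PS}. The uniqueness theorem requires division by $q$-integers, so it cannot be applied to lattices directly. We apply it to the size of the group of morphisms modulo those which factor through Grothendieck--Springer sheaves, and find that this group vanishes. The integral Schur algebra then takes us from characters back to lattices. The link between Schur algebras and such sheaves is familiar from modular Springer theory \cite{Mau}.

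We do not give a new proof of $c_{\lambda,j}\geq0$. This input from \cite{OA} is used only where the lattices $N_j$ or their motives appear; Theorems~\ref{thm:B} and~\ref{thm:C} are independent of it. We also leave open whether each single $H^{2j}(X_h;\Z)$ is isomorphic to $N_j$. Remark~\ref{rem:genus} explains the remaining obstruction.

\subsection*{Structure of the paper}
Section~\ref{sec:gen} recalls Hessenberg varieties, the permutation action and the modular law. Section~\ref{sec:young} treats Young lattices. Section~\ref{sec:split} contains an abstract splitting criterion, which Section~\ref{sec:decomp} applies to the universal family. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:perm} and Theorem~\ref{thm:C} in Section~\ref{sec:regular}. Section~\ref{sec:motive} deals with arbitrary fields.

\section{Generalities on Hessenberg Varieties}\label{sec:gen}
Let $G=\mathrm{GL}_n$, let $T$ be its diagonal torus, and let $\g^{\rs}\subset\g$ be the set of matrices with distinct eigenvalues. We work over $\C$ until Section~\ref{sec:motive}. Cohomology has integer coefficients unless we say otherwise.

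\subsection{The Universal Family}
\begin{defn}
A \f{Hessenberg function} is a non-decreasing map $h\colon[n]\to[n]$ with $h(i)\geq i$. We set $h(0)=0$. Let $Y_h$ be the variety of pairs $(x,F_\bullet)$, where $x\in\g$ and $F_\bullet$ is a complete flag with $xF_i\subseteq F_{h(i)}$ for all $i$. The \f{Hessenberg variety} $\Hess(x,h)$ is the fibre of the projection $\pi_h\colon Y_h\to\g$ over $x$.
\end{defn}

The variety $Y_h$ is a vector bundle over the flag variety, and $\pi_h$ is projective and $G$-equivariant.

A composition $\alpha$ of $n$ divides $[n]$ into consecutive blocks. Let $h_\alpha(i)$ be the last element of the block containing $i$. Let $\tg_\alpha$ be the variety of pairs of a matrix $x$ and an $x$-stable partial flag with subquotients of dimensions $\alpha_1,\alpha_2,\dots$. It is smooth of dimension $n^2$. The map $Y_{h_\alpha}\to\tg_\alpha$ is the product of the complete flag bundles of these subquotients.

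\begin{lem}\label{lem:smooth}
Over $\g^{\rs}$ the map $\pi_h$ is smooth of relative dimension $d=\sum_i(h(i)-i)$.
\end{lem}
\begin{proof}
The image of the differential at $(x,F_\bullet)$ contains $[\g,x]$ and the Borel subalgebra of $F_\bullet$. A matrix orthogonal to both under the trace form commutes with $x$ and is nilpotent, so it is zero. Finally $\dim Y_h=\binom n2+\sum_i h(i)=n^2+d$.
\end{proof}

\subsection{GKM-Theory and the Permutation Action}
Fix a diagonal matrix $s\in\g^{\rs}$ and put $X_h:=\Hess(s,h)$. This variety is paved by $T$-stable affine spaces, and its $T$-fixed points are the permutation flags \cite{DPS}. Hence $H_T^\bullet(X_h)$ is free over $R:=H_T^\bullet(\mathrm{pt})=\Z[\epsilon_1,\dots,\epsilon_n]$, and restriction embeds it into $\bigoplus_{v\in\Sn}R$. Tymoczko's action \cite{Ty2} is
\begin{equation}\label{eq:dot}
(\sigma\cdot f)_v=\sigma(f_{\sigma^{-1}v}),\qquad \sigma,v\in\Sn.
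\end{equation}
It descends to $H^\bullet(X_h)=H_T^\bullet(X_h)\otimes_R\Z$.

\begin{defn}
A \f{twisted module} is a graded $R$-module with a degree preserving action of $\Sn$ such that $\sigma(rm)=\sigma(r)\sigma(m)$.
\end{defn}

For a graded $\Z\Sn$-module $P$ we regard $R\otimes_\Z P$ as a twisted module under the diagonal action.

\subsection{The Modular Law}
The \f{chromatic quasisymmetric function} of $h$ is
\[
\chi_h=\sum_\kappa q^{\mathrm{asc}(\kappa)}z_{\kappa(1)}\cdots z_{\kappa(n)}=\sum_{\lambda,j}c_{\lambda,j}\,q^je_\lambda(z).
\]
Here $\kappa\colon[n]\to\N$ runs over the maps with $\kappa(i)\neq\kappa(l)$ whenever $i<l\leq h(i)$, and $\mathrm{asc}(\kappa)$ counts such pairs with $\kappa(i)<\kappa(l)$. The function is symmetric, and the $c_{\lambda,j}$ are integers \cite{SW}. We have $\chi_{h_\alpha}=[\alpha]!\,e_\alpha$, where $[\alpha]!$ is the product of the $q$-factorials of the parts of $\alpha$.

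\begin{thm}[{\cite[Theorem 1.1]{OA}}]\label{thm:pos}
All $c_{\lambda,j}$ are non-negative.
\end{thm}

\begin{defn}\label{def:triple}
Hessenberg functions $(h_0,h_1,h_2)$ form a \f{modular triple} if, for some $i\in[n-1]$ and $a:=h_1(i)$, one of the following holds.
\begin{itemize}
\item[(M1)] $h_1(i-1)<a<h_1(i+1)$ and $h_1(a)=h_1(a+1)$. The three functions agree away from $i$, and $h_0(i)=a-1$, $h_2(i)=a+1$.
\item[(M2)] $h_1(i+1)=a+1$ and $i$ is not a value of $h_1$. The three functions agree away from $i$ and $i+1$, and $h_0(i)=h_0(i+1)=a$, $h_2(i)=h_2(i+1)=a+1$.
\end{itemize}
A function $f$ satisfies the \f{modular law} if $(1+q)f(h_1)=qf(h_0)+f(h_2)$ for all modular triples.
\end{defn}

In both cases $a>i$. Indeed, $a=i$ would give $h_1(i)=h_1(i+1)$ in (M1), and would make $i$ a value of $h_1$ in (M2).

\begin{thm}[Abreu--Nigro \cite{AN}]\label{thm:AN}
The function $h\mapsto\chi_h$ satisfies the modular law. A function with values in a $\Q(q)$-algebra which satisfies the modular law is determined by its values on the $h_\alpha$.
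\end{thm}

\section{Young Lattices}\label{sec:young}
\begin{defn}
A \f{Young lattice} is a $\Z\Sn$-module which is a direct summand of a finite direct sum of modules $M^\lambda$. We write $\cA$ for the category of Young lattices, and $\ch P$ for the character of $P\otimes\Q$.
\end{defn}

\begin{prop}\label{prop:young}
Let $P$ and $N$ be Young lattices with $\ch P=\ch N$. Then $P\oplus Q\cong N\oplus Q$ for some finite direct sum $Q$ of modules $M^\lambda$. Moreover $P\otimes\Bbbk\cong N\otimes\Bbbk$ for every commutative semilocal ring $\Bbbk$.
\end{prop}
\begin{proof}
Let $S$ be the endomorphism ring of $\bigoplus_\alpha M^\alpha$, where $\alpha$ runs over the $n$-tuples of non-negative integers with sum $n$. This is the integral Schur algebra, and $\cA$ is equivalent to the category of finitely generated projective right $S$-modules. We use two facts about it.
\begin{itemize}
\item The ring $S$ has a chain of ideals whose subquotients are bimodules $\Delta'_\lambda\otimes_\Z\Delta_\lambda$, one for each $\lambda\vdash n$. The left module $\Delta'_\lambda$ and the right module $\Delta_\lambda$ are free of finite rank over $\Z$ \cite[Chapter 4]{Ma}.
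\item The ring $S$ has finite global dimension \cite{AB}.
\end{itemize}
By the first fact, a finitely generated projective $U$ has a filtration with subquotients $(U\otimes_S\Delta'_\lambda)\otimes_\Z\Delta_\lambda$. The group $U\otimes_S\Delta'_\lambda$ is a summand of a power of $\Delta'_\lambda$, so it is free. By the second fact, the split Grothendieck group $K_0(\cA)$ equals the Grothendieck group of all finitely generated $S$-modules. It is therefore generated by the classes $[\Delta_\lambda]$.

The characters $\ch M^\lambda$ are linearly independent, and their number equals the number of these generators. So $\ch$ is injective on $K_0(\cA)$. This gives $P\oplus Q\cong N\oplus Q$ with $Q\in\cA$. After adding a complement, $Q$ is a sum of modules $M^\lambda$.

The endomorphism ring of the permutation module $Q\otimes\Bbbk$ is a finite $\Bbbk$-algebra, hence semilocal. A module with semilocal endomorphism ring cancels from direct sums \cite{Ev}. Thus $P\otimes\Bbbk\cong N\otimes\Bbbk$.
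\end{proof}

The next lemma is a variant of Roiter's lemma \cite[\S27]{Re}. Let $\Bbbk_n$ be the semilocal ring of rational numbers whose denominator is prime to $n!$.

\begin{lem}\label{lem:dual}
Let $N$ be a permutation lattice and $P$ a $\Z\Sn$-lattice with $P\otimes\Bbbk_n\cong N\otimes\Bbbk_n$. Then $P\oplus P^*\cong N\oplus N$.
\end{lem}
\begin{proof}
Clearing denominators gives an exact sequence $0\to P\to N\to C\to0$ with $C$ finite of order prime to $n!$. Since $N^*\cong N$, its dual is a sequence $0\to N\to P^*\to C^\vee\to0$, where $C^\vee=\Hom(C,\Q/\Z)$.

For a prime $\ell>n$, the ring $\Z_\ell\Sn$ is a product of matrix rings over $\Z_\ell$. Each irreducible representation thus contains a unique $\Z_\ell$-lattice $L$ up to isomorphism, and $L$ is self-dual. Every finite $\Z_\ell\Sn$-module is a direct sum of modules $L/\ell^rL$. Hence $C^\vee\cong C$.

Let $E$ be the fibre product of the surjections $N\to C$ and $P^*\to C$. Its two projections give exact sequences
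\[
0\to P\to E\to P^*\to0,\qquad 0\to N\to E\to N\to0.
\]
Their extension classes are killed by $n!$, as are all extensions of lattices. Both sequences split over $\Bbbk_n$, because $C\otimes\Bbbk_n=0$. So the classes are also killed by an integer prime to $n!$, and they vanish.
\end{proof}

\begin{rem}\label{rem:genus}
Young lattices with the same character need not be isomorphic. Let $n=5$ and $L=\Z^5/\Z(1,1,1,1,1)$, and write $|m|\in\Z/5\Z$ for the coordinate sum of $m\in L$. Put
\[P_u=\{(m,a)\in L\oplus\Z\mid |m|\equiv ua \bmod 5\}.\]
Then $P_1\cong M^{(4,1)}$. Multiplying $a$ by $7$ identifies $P_2\otimes\Bbbk_5$ with $P_1\otimes\Bbbk_5$, so $P_2$ is a Young lattice by Lemma~\ref{lem:dual}. An isomorphism $P_2\to P_1$ would act by signs on $L$ and on $\Z$, which is impossible as $2\not\equiv\pm1$ modulo $5$. We do not know whether a twist of this kind can occur in $H^{2j}(X_h)$.
\end{rem}

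\section{A Splitting Criterion}\label{sec:split}
Let $\cD$ be an idempotent complete additive category with an autoequivalence $\langle1\rangle$. For $a=\sum_j a_jq^j\in\N[q]$ and $\cF\in\cD$, put $a\cdot\cF:=\bigoplus_j\cF\langle j\rangle^{\oplus a_j}$. Suppose that we are given a fully faithful additive functor $\cK\colon\cA\to\cD$ and an object $\cH_h$ for each Hessenberg function, such that:
\begin{itemize}
\item[(S1)] $\Hom(\cK(P),\cK(P')\langle j\rangle)=0$ for $j>0$ and $P,P'\in\cA$;
\item[(S2)] $\Hom(\cH_h,\cH_{h'}\langle j\rangle)$ is a finitely generated group, and is zero for $j\gg0$;
\item[(S3)] $\cH_{h_\alpha}\cong[\alpha]!\cdot\cK(M^\alpha)$ for every composition $\alpha$;
\item[(S4)] $(1+q)\cdot\cH_{h_1}\cong q\cdot\cH_{h_0}\oplus\cH_{h_2}$ for every modular triple.
\end{itemize}

\begin{prop}\label{prop:split}
For each $h$ there are Young lattices $P_{h,j}$, unique up to isomorphism, such that
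\[
\cH_h\cong\bigoplus_j\cK(P_{h,j})\langle j\rangle.
\]
Their characters are $\ch P_{h,j}=\sum_\lambda c_{\lambda,j}\ch M^\lambda$.
\end{prop}
\begin{proof}
Let $\cC$ be the class of objects isomorphic to a finite sum $\bigoplus_j\cK(P_j)\langle j\rangle$ with $P_j\in\cA$.

\emph{Step 1: $\cC$ is closed under retracts.} By (S1), morphisms between such sums are triangular with respect to $j$. Since $\cK$ is fully faithful, the diagonal blocks are morphisms in $\cA$. Taking the diagonal is compatible with composition. In particular the $P_j$ are determined by the sum up to isomorphism.

Let $e$ be an idempotent endomorphism of such a sum, and let $e_0$ be its diagonal part. Then $e_0$ is idempotent. The element $u=e_0e+(1-e_0)(1-e)$ is unitriangular, hence invertible, and $ue=e_0u$. So the image of $e$ is isomorphic to the image of $e_0$, which lies in $\cC$.

\emph{Step 2: $\cH_h$ lies in $\cC$.} The morphisms which factor through an object of $\cC$ form an ideal of $\cD$. Write $\overline{\Hom}$ for morphisms modulo this ideal. Fix $h$ and a prime $p$, and define
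\[
f(h'):=\sum_{j\in\Z}\dim_{\mathbb{F}_p}\Big(\overline{\Hom}\big(\cH_h,\cH_{h'}\langle-j\rangle\big)\otimes\mathbb{F}_p\Big)\,q^j.
\]
By (S2) this is an element of $\Q((q))$. The series is additive in the second argument of $\overline{\Hom}$, and shifting that argument by $\langle1\rangle$ multiplies it by $q$. So $f$ satisfies the modular law by (S4). It vanishes on every $h_\alpha$ by (S3). By Theorem~\ref{thm:AN}, $f=0$.

The constant term of $f(h)$ shows that $\overline{\Hom}(\cH_h,\cH_h)\otimes\mathbb{F}_p=0$. This holds for every $p$ and the group is finitely generated, so it is zero. Hence the identity of $\cH_h$ factors through an object of $\cC$. By Step~1, $\cH_h\in\cC$.

\emph{Step 3: the characters.} Identify virtual characters with symmetric functions by $\ch M^\lambda\mapsto e_\lambda$. By (S4) and the uniqueness in Step~1, the function $h\mapsto\sum_jq^j\ch P_{h,j}$ satisfies the modular law. By (S3) it agrees with $\chi_h$ on the $h_\alpha$. So it equals $\chi_h$ by Theorem~\ref{thm:AN}.
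\end{proof}

\section{Decomposition of the Universal Family}\label{sec:decomp}
\subsection{Two Geometric Lemmas}
The first lemma is the construction of \cite{KL}, carried out over all of $\g$.

\begin{lem}\label{lem:blowup}
Let $(h_0,h_1,h_2)$ be a modular triple. There are smooth $G$-varieties $Z_0\subset Z_2$, projective over $\g$, with $Z_0$ of codimension two in $Z_2$, such that:
\begin{enumerate}
\item for $r=0,2$, the variety $Y_{h_r}$ is the projectivisation of an equivariant vector bundle of rank two on $Z_r$;
\item $Y_{h_1}$ is the blow-up of $Z_2$ along $Z_0$.
\end{enumerate}
All the maps involved are equivariant maps over $\g$.
\end{lem}
\begin{proof}
Use the notation of Definition~\ref{def:triple}. Put $m=a$ in case (M1) and $m=i$ in case (M2). For $r=0,2$, the integer $m$ is not a value of $h_r$, and $h_r(m)=h_r(m+1)$. So the conditions defining $Y_{h_r}$ can be stated without $F_m$. Let $Z_r$ be the variety of pairs of a matrix and a flag with $F_m$ omitted which satisfy these conditions. It is a vector bundle over a partial flag variety, and $Y_{h_r}=\PP(F_{m+1}/F_{m-1})$. The subbundle $Z_0\subset Z_2$ has codimension $\sum_l (h_2(l)-h_0(l))=2$.

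On $Z_2$ the matrix $x$ induces a map
\[
\begin{aligned}
\varphi&\colon F_i/F_{i-1}\to F_{a+1}/F_{a-1}&&\text{in case (M1)},\\
\varphi&\colon F_{i+1}/F_{i-1}\to F_{a+1}/F_a&&\text{in case (M2)}.
\end{aligned}
\]
Since $a>i$, the omitted space does not occur in these formulas. Thus $\varphi$ is a section of a bundle of rank two. It is linear on the fibres of $Z_2$ with kernel $Z_0$, so it vanishes transversally along $Z_0$. A point of $Y_{h_1}$ is a point of $Z_2$ together with a line $F_m/F_{m-1}$. This line must contain the image of $\varphi$ in case (M1), and must lie in its kernel in case (M2). In both cases this is the blow-up of the zero locus of $\varphi$.
\end{proof}

\begin{lem}\label{lem:small}
Every irreducible component of $\tg_\alpha\times_\g\tg_\beta$ has dimension $n^2$ and meets the preimage of $\g^{\rs}$.
\end{lem}
\begin{proof}
Stratify by the relative position of the two partial flags. Let $B'$ be the stabiliser of a pair of flags. The corresponding stratum is $G\times^{B'}\mathrm{Lie}(B')$, which is irreducible of dimension $n^2$. It meets the preimage of $\g^{\rs}$, because $B'$ contains a maximal torus.
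\end{proof}

Ordering the eigenvalues defines a connected Galois covering of $\g^{\rs}$ with group $\Sn$. Over $\g^{\rs}$, the variety $\tg_\alpha$ is the associated covering with fibre $\Sn/\mathfrak{S}_\alpha$.

\subsection{The Complexes}
Let $\cD=D^b_G(\g;\Z)$ be the constructible equivariant derived category \cite{BL}, with $\langle1\rangle=[-2]$. It has a bounded t-structure, so it is idempotent complete \cite{LC}. For a smooth connected $G$-variety $Y$ with an equivariant projective map $\pi\colon Y\to\g$, put $[Y]:=R\pi_*\Z$. By Verdier duality and base change (compare \cite[\S8.6]{CG}),
\begin{equation}\label{eq:hom}
\Hom\big([Y],[Y']\langle j\rangle\big)=H^{G,\mathrm{BM}}_{2\dim Y'+2j}(Y\times_\g Y').
\end{equation}
This identification is compatible with restriction to invariant open subsets of $\g$.

\begin{lem}\label{lem:K}
There is a fully faithful additive functor $\cK\colon\cA\to\cD$ with $\cK(M^\alpha)\cong[\tg_\alpha]$ which satisfies \emph{(S1)}. The restriction of $\cK(P)$ to $\g^{\rs}$ is the local system associated with $P$, naturally in $P$.
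\end{lem}
\begin{proof}
Apply \eqref{eq:hom} to $\tg_\alpha$ and $\tg_\beta$. By Lemma~\ref{lem:small} the group vanishes for $j>0$. For $j=0$ it is free on the irreducible components of the fibre product, and so it is unchanged by restriction to $\g^{\rs}$. There it is the group of maps between the two local systems, which is $\Hom_{\Sn}(M^\alpha,M^\beta)$. This defines $\cK$ on the $M^\alpha$. It extends to direct sums and summands, because $\cD$ is idempotent complete.
\end{proof}

\begin{prop}\label{prop:sheaf}
The functor $\cK$ and the objects $\cH_h:=[Y_h]$ satisfy \emph{(S1)--(S4)}.
\end{prop}
\begin{proof}
Condition (S1) is in Lemma~\ref{lem:K}, and (S2) follows from \eqref{eq:hom}. For the projectivisation $\PP(E)$ of an equivariant bundle of rank $r$ on $Y$, and for the blow-up of a smooth invariant subvariety $Z\subset Y$ of codimension two, we have
\begin{equation}\label{eq:formulas}
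[\PP(E)]\cong(1+q+\dots+q^{r-1})\cdot[Y],\qquad [\mathrm{Bl}_ZY]\cong[Y]\oplus q\cdot[Z].
\end{equation}
The first isomorphism is given by powers of the hyperplane class. The second is given by pull-back and by the Gysin map of the exceptional divisor. Both can be checked on stalks over $Y$. The first formula gives (S3). By Lemma~\ref{lem:blowup},
\[
(1+q)\cdot\cH_{h_1}\cong(1+q)\cdot[Z_2]\oplus q(1+q)\cdot[Z_0]\cong\cH_{h_2}\oplus q\cdot\cH_{h_0},
\]
which is (S4).
\end{proof}

Proposition~\ref{prop:split} now provides Young lattices $P_{h,j}$ with
\begin{equation}\label{eq:dec}
R\pi_{h*}\Z\cong\bigoplus_j\cK(P_{h,j})[-2j].
\end{equation}

\section{Permutation Action}\label{sec:perm}
We read off the action \eqref{eq:dot} from \eqref{eq:dec}. Its interpretation as monodromy is due to Brosnan and Chow \cite{BC}. We include the argument, since we need it equivariantly and over $\Z$.

Let $\mathfrak{t}^{\rs}$ be the connected space of diagonal matrices in $\g^{\rs}$. It is stable under $T\rtimes\Sn$, and $T$ acts trivially on it. For $\cF\in\cD$, let $\mathcal{R}(\cF)$ be the graded sheaf on $\mathfrak{t}^{\rs}$ associated with $U\mapsto H_T^\bullet(U,\cF)$. Permutation matrices act on its global sections $\Gamma(\cF)$. Thus $\Gamma$ is an additive functor from $\cD$ to twisted modules.

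\begin{lem}\label{lem:gamma}
We have $\Gamma(\cH_h)\cong H_T^\bullet(X_h)$, with the action \eqref{eq:dot}. For $P\in\cA$ we have $\Gamma(\cK(P))\cong R\otimes P$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:smooth}, $\mathcal{R}(\cH_h)$ is locally constant with stalk $H_T^\bullet(X_h)$ at $s$. The $T$-fixed locus of the family over $\mathfrak{t}^{\rs}$ is $\Sn\times\mathfrak{t}^{\rs}$. So restriction embeds $\mathcal{R}(\cH_h)$ into the constant sheaf $\bigoplus_vR$, and therefore $\mathcal{R}(\cH_h)$ is constant. The permutation matrix $\sigma$ sends the flag $v$ to $\sigma v$ and permutes the variables of $R$. This is \eqref{eq:dot}.

By Lemma~\ref{lem:K}, the restriction of $\cK(P)$ to $\mathfrak{t}^{\rs}$ is the constant sheaf $P$, on which $T$ acts trivially and $\Sn$ acts through $P$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Applying $\Gamma$ to \eqref{eq:dec} gives an isomorphism of twisted modules
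\begin{equation}\label{eq:twisted}
H_T^\bullet(X_h)\cong\bigoplus_jR\otimes P_{h,j},
\end{equation}
where $P_{h,j}$ is placed in degree $2j$. Setting all $\epsilon_i$ to zero shows that $H^{2j}(X_h)\cong P_{h,j}$ as $\Z\Sn$-modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:pos} the lattice $N_j$ is defined. By Proposition~\ref{prop:split} it has the same character as the Young lattice $P_{h,j}\cong H^{2j}(X_h)$. So Proposition~\ref{prop:young} gives (2), and also $P_{h,j}\otimes\Bbbk\cong N_j\otimes\Bbbk$ for semilocal $\Bbbk$.

The integral cohomology groups are free, so they commute with extension of scalars. Hence \eqref{eq:twisted} becomes
\[
H_T^\bullet(X_h;\Bbbk)\cong\bigoplus_j(R\otimes\Bbbk)\otimes N_j.
\]
The standard bases of the $N_j$ give the basis in (1).

By Lemma~\ref{lem:gamma}, the action on $H^\bullet(X_h)$ is composed of algebraic isomorphisms and parallel transport in a smooth projective family. So it preserves the Poincar\'e pairing, and $H^{2d-2j}(X_h)\cong H^{2j}(X_h)^*$. Now (3) follows from Lemma~\ref{lem:dual} and from (1) with $\Bbbk=\Bbbk_n$.
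\end{proof}

\begin{rem}
Hikita's theorem \cite{Hi} states that $\sum_jc_{\lambda,j}\geq0$. Using it in place of Theorem~\ref{thm:pos}, the same proof gives (1) and (2) for the total cohomology without its grading.
\end{rem}

\begin{ex}\label{ex:C3}
Part (2) fails for other root systems. The toric variety of the fan of Weyl chambers is a regular semisimple Hessenberg variety \cite{DPS}. Its rational cohomology is a permutation representation of the Weyl group \cite{St}. If $\Lambda$ denotes the root lattice, there is an exact sequence
\[
0\to\Lambda\to\Z[\text{rays of the fan}]\to H^2\to0.
\]
If $H^2$ were stably a permutation lattice, then $\Lambda$ would be the kernel of a surjection between permutation lattices. By \cite{CK}, this is false in type ${\tt C}_3$.
\end{ex}

\section{Regular Hessenberg Varieties}\label{sec:regular}
Let $x\in\g$ be regular, that is, have a cyclic vector. Let $\mu$ list the multiplicities of its eigenvalues. Choose a ball $U$ around $x$ so small that the cohomology of $U$ with coefficients in $\cH_h$, and in each $\cK(M^\lambda)$, maps isomorphically to the stalk at $x$. Choose $s'\in U\cap\g^{\rs}$. For a direct sum of shifts of summands of these complexes, restriction from $U$ to $s'$ defines the \f{specialisation map} from the stalk at $x$ to the stalk at $s'$. It is natural in the complex, and for $\cH_h$ it is a ring homomorphism.

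Order the eigenvalues of $s'$ so that those near the same eigenvalue of $x$ are consecutive. This identifies the stalk of $\cK(P)$ at $s'$ with $P$. It also identifies the stalk of $\cH_h$ with $H^\bullet(X_h)$, compatibly with \eqref{eq:dec} and with the action of $\Sn$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We claim that for every Young lattice $P$, specialisation for $\cK(P)$ is injective with image $P^{\mathfrak{S}_\mu}$. This property passes to direct sums and summands, so we may take $P=M^\lambda$.

The stable subspaces of a regular matrix correspond to the monic divisors of its characteristic polynomial. So the fibre of $\tg_\lambda$ over $x$ is the finite set of ordered factorisations of that polynomial into monic factors of degrees $\lambda_1,\lambda_2,\dots$. For small $U$, the preimage of $U$ is a disjoint union of neighbourhoods of these points. A point over $s'$ is an ordered partition of the eigenvalues of $s'$ of type $\lambda$. Two such points lie in the same neighbourhood exactly when they differ by an element of $\mathfrak{S}_\mu$. Hence specialisation maps the standard basis of the stalk at $x$ bijectively to the $\mathfrak{S}_\mu$-orbit sums in $M^\lambda$. These form a basis of the invariants, which proves the claim.

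The theorem follows by applying the claim to the summands of \eqref{eq:dec}.
\end{proof}

\begin{ex}
Let $h=(2,3,3)$, so that $\chi_h=(1+q+q^2)e_3+qe_{21}$. The surface $X_h$ is the blow-up of $\PP^2$ in the three eigenlines of $s$. The class $H$ of a line and the exceptional classes $E_1,E_2,E_3$ form a permutation basis of $H^2(X_h)$. By Theorem~\ref{thm:C}, the second cohomology of the Peterson surface has basis $H$ and $E=E_1+E_2+E_3$, with $H^2=[\mathrm{pt}]$, $HE=0$ and $E^2=-3[\mathrm{pt}]$.
\end{ex}

\section{Twisted Forms over Arbitrary Fields}\label{sec:motive}
Let $k$ be any field, with separable closure $\bar k$. Let $s\in\mathfrak{gl}_n(k)$ have separable characteristic polynomial. For $\lambda\vdash n$, let $\Spec E_\lambda$ be the fibre of $\tg_\lambda$ over $s$. This is the \'etale scheme of ordered partitions of the eigenvalues of type $\lambda$. We write $\mathfrak{h}(X)$ for the Chow motive of $X$ and $\mathbb{L}$ for the Lefschetz motive.

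\begin{thm}\label{thm:motive}
With coefficients in any commutative semilocal ring,
\[
\mathfrak{h}(\Hess(s,h))\cong\bigoplus_{\lambda,j}\big(\mathfrak{h}(\Spec E_\lambda)\otimes\mathbb{L}^{j}\big)^{\oplus c_{\lambda,j}}.
\]
With integer coefficients, $\CH^j(\Hess(s,h))\cong\CH^j(\Hess(s,h)_{\bar k})^{\mathrm{Gal}(\bar k/k)}$, and this group is torsion-free.
\end{thm}
\begin{proof}
Let $\cD$ now be the category of relative Chow motives over $\g_k$ \cite{CH}, with integer coefficients. It is the additive idempotent completion of the category with objects $[Y]\langle j\rangle$, for $Y$ smooth, connected and projective over $\g_k$, and with morphisms
\[
\Hom\big([Y],[Y']\langle j\rangle\big)=\CH_{\dim Y'+j}(Y\times_\g Y').
\]
Lemmas~\ref{lem:smooth}, \ref{lem:blowup} and~\ref{lem:small} hold over $k$ with the same proofs. We check (S1)--(S4) for $\cH_h=[Y_h]$.

By Lemma~\ref{lem:small}, the groups $\Hom([\tg_\alpha],[\tg_\beta]\langle j\rangle)$ vanish for $j>0$. For $j=0$ they are unchanged by restriction to $\g^{\rs}$. There they are the groups of finite correspondences between the two coverings, that is, $\Hom_{\Sn}(M^\alpha,M^\beta)$. This gives $\cK$ and (S1).

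Stratifying by the relative position of the flags, and by the Schubert cell of the first flag, writes $Y_h\times_\g Y_{h'}$ as a finite union of locally closed affine spaces. This gives (S2).

The standard correspondences for a projective bundle or a blow-up over $Y$ are cycles on fibre products over $Y$. They give the isomorphisms \eqref{eq:formulas} in relative motives over $Y$, and hence over $\g$. So (S3) and (S4) follow as in Proposition~\ref{prop:sheaf}.

Proposition~\ref{prop:split} gives $[Y_h]\cong\bigoplus_j\cK(P_j)\langle j\rangle$, for Young lattices $P_j$ with $\ch P_j=\ch N_j$. All varieties involved are smooth and projective over $\g^{\rs}$, so we may restrict this isomorphism to the point $s$. Then $\cK(M^\lambda)$ becomes $\mathfrak{h}(\Spec E_\lambda)$. Morphisms between Young lattices commute with extension of scalars, because this is true for permutation lattices. So the first assertion follows from Proposition~\ref{prop:young}.

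The second assertion holds for the motives $\mathfrak{h}(\Spec E_\lambda)\otimes\mathbb{L}^j$, whose Chow groups are the Galois invariants of $M^\lambda$. It passes to direct sums and summands, and hence holds for $\mathfrak{h}(\Hess(s,h))$.
\end{proof}

\end{document}
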